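\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Ker}{\mathrm{Ker}}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A short proof of Davies's theorem\\
on sectorial perturbations\\ of self-adjoint matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Davies describes the curves traced by the eigenvalues of $A+\gamma B$, where $A$ is a self-adjoint matrix and $B$ is sectorial, as $\gamma$ travels from $0$ to $\infty$ avoiding a finite set. We prove it by direct calculations with the characteristic polynomial, using no resolvent estimates or operator perturbation theory. The proof also shows that two of the five hypotheses can be dropped.
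\end{abstract}

AMS subject classifications: 15A18, 47A55.

\section{Introduction}

Let $A$ and $B$ be $N\times N$ matrices, the first self-adjoint and the second sectorial with rank $M$, and put $A_\gamma=A+\gamma B$. Suppose that $\gamma$ moves from $0$ to $\infty$ within a suitable sector, avoiding a certain finite set. Under generic hypotheses, Davies \cite[Theorem~19]{D} proved that the eigenvalues of $A_\gamma$ move smoothly through the upper half-plane $\C_+$ without colliding or stopping. Of these, $M$ are asymptotic to $\gamma$ times the non-zero eigenvalues of $B$, and the others converge to the eigenvalues of the truncation of $A$ to $\Ker(B)$.

The proof in \cite{D} has two main parts, and we simplify both. The first constructs the finite set from two discriminants. For one of them it is necessary to find the degree of $\det(A_\gamma-\lambda I)$ in $\gamma$ and to study its roots as $\lambda\to\infty$, assuming that the non-zero eigenvalues of $B$ are simple. We use a single polynomial in $\gamma$ and check that it does not vanish at $\gamma=0$. The reason is that cyclicity gives every eigenvalue a non-zero initial velocity.

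The second part finds the limits by means of a perturbation expansion, a norm estimate for the inverse of a block matrix, and a further perturbation argument for a shifted resolvent. We instead cancel the factors belonging to the large eigenvalues from the characteristic polynomial. What remains converges to the characteristic polynomial of the truncation. Multiple eigenvalues of $B$ or of the truncation make no difference to either of our arguments.

The limits themselves are an instance of the classical first order perturbation theory of $B+\gamma^{-1}A$; see \cite[Section~II.2]{K}. Rescaling the rows of a determinant to find such limits is a device from Lidskii's work, for which see \cite{MBO}. The limiting determinant in (\ref{second}) also occurs in \cite[Lemma~17]{D}, where it is used only to find a degree. Figotin and Welters \cite{FW} obtained expansions for large imaginary $\gamma$ when $B\geq 0$, allowing multiple eigenvalues. Ran and Wojtylak \cite{RW} read off the limits from the characteristic polynomial when $B$ has rank one, and Koke \cite{Ko} studies the corresponding resolvent limits in infinite dimensions. None of these results is used below.

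Sections~\ref{sect} and \ref{cyc} contain the two preliminary facts that we need. They correspond to Lemma~2 and Theorem~10 of \cite{D}, the former going back to \cite[Section~VI.3]{K}, and we prove them in full. The theorem is proved in Section~\ref{main}.

\section{Sectorial matrices}\label{sect}

We work in a complex Hilbert space $\cH$ of finite dimension $N\geq 1$. To say that $B$ is sectorial means that there are constants $\sigma_1,\sigma_2\in[0,\pi/2)$ such that every non-zero value of $\la Bf,f\ra$ has its argument in $[-\sigma_1,\sigma_2]$. Put
\[
S_B=\{0\}\cup\{\gamma\neq 0:\sigma_1<\arg(\gamma)<\pi-\sigma_2\}.
\]
By adding arguments one sees that
\begin{equation}\label{pos}
\Im\bigl(\gamma\la Bf,f\ra\bigr)>0
\quad\text{if } 0\neq\gamma\in S_B \text{ and } \la Bf,f\ra\neq 0.
\end{equation}

\begin{lemma}\label{kernel}
Let $B$ be sectorial and let $\cK=\Ker(B)$. If $\la Bf,f\ra=0$ then $Bf=B^*f=0$. Moreover $B=B_1\oplus 0$ on $\cK^\perp\oplus\cK$, where $B_1$ is invertible.
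\end{lemma}

\begin{proof}
For each $\gamma\in S_B$ the self-adjoint matrix $(\gamma B-\overline{\gamma}B^*)/(2i)$ is non-negative by (\ref{pos}). Its quadratic form vanishes at $f$, so it annihilates $f$; that is, $\gamma Bf=\overline{\gamma}B^*f$. Two values of $\gamma$ with different arguments give $Bf=B^*f=0$. In particular $B^*$ vanishes on $\cK$, so the range of $B$ lies in $\cK^\perp$, and $B$ is one-one on that subspace.
\end{proof}

\section{Cyclicity}\label{cyc}

As in \cite[Corollary~7]{D}, we call $B$ cyclic for $A$ if the vectors $A^nBv$, where $n\geq 0$ and $v\in\cH$, span $\cH$.

\begin{lemma}\label{cyclic}
Let $A$ be self-adjoint and let $B$ be sectorial and cyclic for $A$. If $\gamma\in\C$ and $f$ is an eigenvector of $A_\gamma$ then $\la Bf,f\ra\neq 0$. If $0\neq\gamma\in S_B$ then $\Spec(A_\gamma)\subset\C_+$.
\end{lemma}

\begin{proof}
Let $A_\gamma f=\lambda f$. If $\la Bf,f\ra=0$ then $Bf=B^*f=0$ by Lemma~\ref{kernel}. Hence $Af=\lambda f$ and $\la f,A^nBv\ra=\lambda^n\la B^*f,v\ra=0$ for all $n$ and $v$, so $f=0$. The last assertion now follows from (\ref{pos}), because $\Im(\lambda)\|f\|^2=\Im(\gamma\la Bf,f\ra)$.
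\end{proof}

\section{The main theorem}\label{main}

The following hypotheses, numbered as in \cite{D}, are in force from now on.
\begin{description}
\item[(H1)] $A$ is self-adjoint and $B$ is sectorial on the $N$-dimensional space $\cH$.
\item[(H2)] $B$ is cyclic for $A$.
\item[(H3)] $A$ has $N$ distinct eigenvalues $\alpha_1<\dots<\alpha_N$.
\end{description}
Let $A^\natural=PA|_{\cK}$ be the truncation of $A$ to $\cK=\Ker(B)$, where $P$ is the orthogonal projection onto $\cK$. Let $\beta_1,\dots,\beta_M$ be the eigenvalues of $B_1$, that is, the non-zero eigenvalues of $B$, in any order. Let $\delta_1\leq\dots\leq\delta_{N-M}$ be the eigenvalues of $A^\natural$. Both lists are repeated according to algebraic multiplicity. The further hypotheses (H4) and (H5) of \cite{D} state that neither list has repetitions; we do not assume this.

Put $p(\gamma,\lambda)=\det(A_\gamma-\lambda I)$ and $q=(\partial_\gamma p)(\partial_\lambda p)$. The exceptional set is
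\[
E=\{\gamma\in\C: q(\gamma,\lambda)=0\text{ for some }\lambda\in\Spec(A_\gamma)\}.
\]

\begin{lemma}\label{finite}
The set $E$ is finite and does not contain $0$.
\end{lemma}

\begin{proof}
Substitute the matrix $A_\gamma$ for $\lambda$ in the polynomial $q$. Then $\det q(\gamma,A_\gamma)$ is a polynomial in $\gamma$. Putting $A_\gamma$ in triangular form shows that it equals the product of $q(\gamma,\lambda)$ over the eigenvalues $\lambda$ of $A_\gamma$, so its zero set is $E$. It therefore suffices to prove that $0\notin E$.

Take an orthonormal basis such that $Ae_r=\alpha_re_r$, and put $b_r=\la Be_r,e_r\ra$. In this basis the off-diagonal entries of $A_\gamma-\lambda I$ are multiples of $\gamma$. Every term of the determinant except the diagonal one contains at least two of them, so
\[
p(\gamma,\lambda)\equiv\prod_{s=1}^N(\alpha_s+\gamma b_s-\lambda)\pmod{\gamma^2}.
\]
Hence
\[
q(0,\alpha_r)=-b_r\prod_{s\neq r}(\alpha_s-\alpha_r)^2.
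\]
This is non-zero for every $r$, by (H3) and Lemma~\ref{cyclic} with $\gamma=0$.
\end{proof}

The next lemma is a form of the classical fact that the roots of a polynomial depend continuously on its coefficients.

\begin{lemma}\label{roots}
Let $u_1,\dots,u_n:[T,\infty)\to\C$ be continuous, and suppose that
\begin{equation}\label{prod}
\lim_{t\to\infty}\prod_{r=1}^n(u_r(t)-z)=\prod_{r=1}^n(c_r-z)
\end{equation}
for every $z\in\C$. Then the functions can be renumbered so that $u_r(t)\to c_r$ for every $r$.
\end{lemma}

\begin{proof}
Call the two products $Q_t(z)$ and $Q(z)$. By interpolation at $n+1$ points, the coefficients of $Q_t$ converge to those of $Q$. The leading coefficient is $(-1)^n$, so the roots $u_r(t)$ stay bounded, and therefore $Q(u_r(t))=(Q-Q_t)(u_r(t))\to 0$. Thus the distance from $u_r(t)$ to the finite set $\{c_1,\dots,c_n\}$ tends to $0$. Being continuous, $u_r$ converges to one point of this set. By (\ref{prod}) the $n$ limits are the roots of $Q$, with the correct multiplicities.
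\end{proof}

We call a continuously differentiable curve $g:[0,\infty)\to S_B\setminus E$ \emph{admissible} if $g(0)=0$, $g'$ never vanishes and $|g(t)|\to\infty$ as $t\to\infty$.

\begin{theorem}\label{thm}
Assume (H1--3) and let $g$ be admissible. Then there are continuously differentiable curves $\lambda_1,\dots,\lambda_N:[0,\infty)\to\C$ with the following properties.
\begin{enumerate}[(i)]
\item For every $t\geq 0$ the numbers $\lambda_1(t),\dots,\lambda_N(t)$ are distinct and form the spectrum of $A_{g(t)}$, and $\lambda_r(0)=\alpha_r$. If $g$ is $C^k$, $C^\infty$ or real analytic then so is each $\lambda_r$.
\item One has $\lambda_r'(t)\neq 0$ for every $t\geq 0$, and $\lambda_r(t)\in\C_+$ whenever $g(t)\neq 0$.
\item There is a permutation $\pi$ of $\{1,\dots,N\}$, depending on $g$, such that
\begin{align*}
\lim_{t\to\infty}\lambda_{\pi(r)}(t)/g(t)&=\beta_r && (1\leq r\leq M),\\
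\lim_{t\to\infty}\lambda_{\pi(M+r)}(t)&=\delta_r && (1\leq r\leq N-M).
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
(i) If $\gamma\notin E$ then $\partial_\lambda p\neq 0$ at every root of $p(\gamma,\cdot)$. By the implicit function theorem, every point outside $E$ lies in an open disc on which the eigenvalues of $A_\gamma$ are given by $N$ analytic functions with distinct values. Choose $0=t_0<t_1<\cdots$, tending to $\infty$, so that $g$ maps each $[t_j,t_{j+1}]$ into such a disc. Compose the analytic functions with $g$, label them so that $\lambda_r(0)=\alpha_r$, and match their values at each $t_j$. The resulting curves are continuous. Since the branches have distinct values, each $\lambda_r$ is, near any $t$, a single analytic branch composed with $g$. It is therefore as smooth as $g$.

(ii) Differentiating $p(g(t),\lambda_r(t))=0$ gives $\lambda_r'=-g'\,\partial_\gamma p/\partial_\lambda p$, which is non-zero because $g(t)\notin E$. The other assertion is contained in Lemma~\ref{cyclic}.

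(iii) Write $\gamma=g(t)$, which is non-zero for large $t$, and let $t\to\infty$. For every $z\in\C$,
\begin{equation}\label{first}
\prod_{r=1}^N\Bigl(\frac{\lambda_r(t)}{\gamma}-z\Bigr)
=\det(B+\gamma^{-1}A-zI)\longrightarrow\det(B-zI).
\end{equation}
By Lemma~\ref{roots} the curves can be listed as $\mu_1,\dots,\mu_N$ so that $\mu_r(t)/\gamma\to\beta_r$ for $1\leq r\leq M$.

By Lemma~\ref{kernel}, the block matrices of $A$ and $B$ on $\cK^\perp\oplus\cK$ have the form
\[
A=\begin{pmatrix}C&D\\ D^*&A^\natural\end{pmatrix},\qquad
B=\begin{pmatrix}B_1&0\\ 0&0\end{pmatrix}.
\]
Divide the first $M$ rows of $A_\gamma-zI$ by $\gamma$ and take the determinant. This gives
\begin{align}
\prod_{r\leq M}\frac{\mu_r(t)-z}{\gamma}\,\prod_{r>M}(\mu_r(t)-z)
&=\det\begin{pmatrix}B_1+\gamma^{-1}(C-zI)&\gamma^{-1}D\\ D^*&A^\natural-zI\end{pmatrix}\notag\\
&\longrightarrow\det(B_1)\det(A^\natural-zI).\label{second}
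\end{align}
The first product on the left converges to $\beta_1\cdots\beta_M=\det(B_1)\neq 0$. The second therefore converges to $\det(A^\natural-zI)$ for every $z$. If $M<N$, another application of Lemma~\ref{roots} reorders $\mu_{M+1},\dots,\mu_N$ so that $\mu_{M+r}(t)\to\delta_r$. Finally define $\pi$ by $\mu_r=\lambda_{\pi(r)}$.
\end{proof}

\begin{remark}
Theorem~\ref{thm} contains \cite[Theorem~19]{D}. The curves $g$ considered there avoid, for $t>0$, a finite set $F$ chosen so that neither partial derivative of $p$ vanishes at a zero of $p$ in $(S_B\setminus F)\times\C_+$. Any such $F$ contains $E\cap S_B$, by Lemma~\ref{cyclic} and the fact that $0\notin E$. All those curves are therefore admissible.

We have corrected two slips in the wording of that theorem. First, it places the $\lambda_r$ in the same class of curves as $g$, whose members start at $0$ and stay in $S_B$. These two requirements cannot be intended, since $\lambda_r(0)=\alpha_r$ may be any real number. What is proved there is that the $\lambda_r$ are $C^1$ curves moving in $\C_+$ with non-zero derivative, as in (ii). Second, it calls the $\delta_r$ the non-zero eigenvalues of $A^\natural$, although all $N-M$ eigenvalues are needed and one of them may be $0$.
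\end{remark}

\begin{remark}
The proof in \cite{D} also gives the rate $O(|g(t)|^{-1})$ for the limits in (iii). The determinants in (\ref{first}) and (\ref{second}) are polynomials in $\gamma^{-1}$ and $z$, so the implicit function theorem at $\gamma^{-1}=0$ yields the same rate for each $\beta_r$ or $\delta_r$ that is simple.
\end{remark}

\begin{example}
On $\C^2\oplus\C^2$ let
\[
A=\begin{pmatrix}0&D\\ D&0\end{pmatrix},\qquad
B=\begin{pmatrix}I&0\\ 0&0\end{pmatrix},\qquad
D=\begin{pmatrix}1&0\\ 0&2\end{pmatrix}.
\]
The eigenvalues of $A$ are $\pm1,\pm2$ and (H1--3) hold with $\sigma_1=\sigma_2=0$. Both (H4) and (H5) fail, because $\beta_1=\beta_2=1$ and $\delta_1=\delta_2=0$. One finds that
\[
p(\gamma,\lambda)=(\lambda^2-\gamma\lambda-1)(\lambda^2-\gamma\lambda-4),
\qquad E=\{\pm2i,\pm4i\},
\]
so Theorem~\ref{thm} applies to $g(t)=t\mathrm{e}^{i\theta}$ for every $\theta\in(0,\pi)$ other than $\pi/2$. Each eigenvalue satisfies $\gamma=\lambda-1/\lambda$ or $\gamma=\lambda-4/\lambda$, so no eigenvalue curve meets the imaginary axis. The two curves asymptotic to $g$ therefore start at $1$ and $2$ if $\theta<\pi/2$, and at $-1$ and $-2$ if $\theta>\pi/2$. As in the examples of \cite{D}, the permutation depends on the route taken around the exceptional points.
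\end{example}

\begin{thebibliography}{9}

\bibitem{D} E. B. Davies, Sectorial perturbations of self-adjoint matrices and operators, arXiv:1206.1703. Numbered statements refer to the version dated 8 June 2012.

\bibitem{FW} A. Figotin and A. Welters, Dissipative properties of systems composed of high-loss and lossless components, arXiv:1201.4122 (2012).

\bibitem{K} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, Berlin, 1980.

\bibitem{Ko} C. Koke, Large coupling convergence beyond definiteness, arXiv:2601.18055 (2026).

\bibitem{MBO} J. Moro, J. V. Burke and M. L. Overton, On the Lidskii--Vishik--Lyusternik perturbation theory for eigenvalues of matrices with arbitrary Jordan structure, \emph{SIAM J. Matrix Anal. Appl.} 18 (1997), 793--817.

\bibitem{RW} A. C. M. Ran and M. Wojtylak, Global properties of eigenvalues of parametric rank one perturbations for unstructured and structured matrices, arXiv:2007.01188 (2020).

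\end{thebibliography}

\end{document}
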